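\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{D^{(\nu)}_{0+*}}

\begin{document}

\title[Chaos in planar equations of Caputo type]{Chaos in planar generalised fractional equations of Caputo type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A08, 26A33, 45D05, 34C28, 37B40, 35R11}
\keywords{Generalised derivatives of Caputo type, Poincar\'e--Bendixson theorem, chaos, entropy, potential operator, fractional evolution equation}

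\begin{abstract}
We show that the Poincar\'e--Bendixson theorem fails for Caputo derivatives of every order in $(0,1)$, and for every completely monotone memory kernel of infinite mass. Given the kernel and $\varepsilon>0$, there is one autonomous polynomial vector field in the plane whose solutions trace every continuous curve in the unit square, within $\varepsilon$ and for all times, up to a change of clock. Only the initial value depends on the curve, and the property survives uniformly small perturbations of the field. It follows that positive entropy occurs in dimension two at every order, that it occurs on a $C^0$-open and dense set of inward-pointing fields on the disc, and that it occurs for scalar time-fractional diffusion equations on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this article is to find out how complicated the long-time behaviour can be for the planar autonomous system
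\begin{equation}\label{ODE}
\D u(t)=F(u(t)),\quad t>0,\qquad u(0)=u_0\in\R^2,
\end{equation}
and for the scalar evolution equation on the circle
\begin{equation}\label{PDE}
{}_t\D V(t,x)=\partial_x^2V(t,x)+H\big(x,V(t,x),\partial_xV(t,x)\big),\quad t>0,\ x\in\R/2\pi\mathbb Z .
\end{equation}
Here $\D$ is a generalised derivative of Caputo type in the sense of Kolokoltsov \cite{K15}, with a time-independent, completely monotone kernel $\nu$. The Caputo derivative of order $\beta\in(0,1)$ is the main example.

Hern\'andez-Hern\'andez, Kolokoltsov and Toniazzi \cite{HKT} proved that non-linear evolution equations driven by generalised Caputo operators are well posed on bounded time intervals. Their tool was the potential operator of $-\D$. We use the same operator to study what the solutions do as $t\to\infty$.

With $d/dt$ in place of $\D$ the answer is classical. By the Poincar\'e--Bendixson theorem, the limit set of a bounded solution of \eqref{ODE} contains an equilibrium or is a periodic orbit, and flows on surfaces have zero entropy \cite{Young}. Fiedler and Mallet-Paret \cite{FM} proved a Poincar\'e--Bendixson theorem for \eqref{PDE}. For ordinary differential equations chaos thus needs three dimensions.

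For Caputo systems there is a large literature on the lowest order at which chaos can appear. It goes back to \cite{HLQ} and \cite{GG}, where chaos was observed in three-component systems whose orders add up to less than three; see also \cite{DD}. That evidence is numerical. On the rigorous side, solutions of scalar autonomous equations are monotone \cite{FLLX}, and non-constant solutions are never exactly periodic \cite{TH,KS}. Cong and Tuan \cite{CT} showed that in dimension two and higher different solutions can meet, so that the equation generates no flow on its state space. It does generate a semi-dynamical system on a space of functions \cite{DK}. The usual proof of the Poincar\'e--Bendixson theorem is therefore not available. As far as we know, it has remained undecided whether its conclusion holds for any order $\beta\in(0,1)$.

We prove that the conclusion fails at every order, and that a single planar system can imitate any motion at all. Given $\nu$ and $\varepsilon>0$, we find a polynomial vector field $F$ with the following property (Theorem \ref{T:main}). For \emph{every} continuous curve $\gamma:[0,\infty)\to[0,1]^2$ there are an initial value $u_0$ and an increasing homeomorphism $h$ of $[0,\infty)$ such that the solution of \eqref{ODE} satisfies
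\begin{equation}\label{trace}
|u(t)-\gamma(h(t))|<\varepsilon\qquad\text{for all }t\ge0 .
\end{equation}
If $\gamma$ is Lipschitz, then $h$ can be taken bi-Lipschitz. All vector fields uniformly close to $F$ have the same property.

Several consequences follow. The system has positive entropy, and it has bounded solutions which accumulate on no equilibrium and on no periodic motion (Corollary \ref{C:chaos}). Since the order may be arbitrarily small, there is no positive lower bound on the total order of a chaotic system. Two components are needed (Proposition \ref{P:scalar}). Positive entropy holds on a $C^0$-open and dense set of inward-pointing fields on the disc (Corollary \ref{C:dense}). Finally, the theorem of Fiedler and Mallet-Paret fails for \eqref{PDE} (Corollary \ref{C:PDE}).

Let us describe the proof. It starts from a property of the potential operator: while a component of $F(u)$ takes its largest possible value, the corresponding coordinate of $u$ increases at a definite speed, whatever the past has been (Lemma \ref{L:sat}). This allows us to confine solutions to a planar network of one-way tracks. At a fork a solution may pause for an arbitrarily long time. The branch that it takes is decided by a sideways force, the \emph{pull}, exerted by its own past. A short pause at one fork leaves a strong pull at the next, and a long pause leaves a weak one. A connected family of solutions that splits at one fork therefore contains subfamilies that split at the next, and every sequence of choices can be realised.

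This last step is a shooting argument in the tradition of Wa\.zewski \cite{Waz} and of topological horseshoes \cite{KY}. The idea that a strongly confined coordinate reports the force needed to hold it is familiar from sliding mode control \cite{Utkin}. The passage from \eqref{ODE} to \eqref{PDE} uses an embedding of Sandstede and Fiedler \cite{SF}.

The result has limits. The initial values that we produce may form a null set, so we do not claim a strange attractor. We have no bound on the degree of $F$, and we do not remove the change of clock from \eqref{trace}.

The paper is arranged as follows. Section \ref{S2} fixes notation and the class of operators. Section \ref{S3} proves three estimates for the generalised Riemann--Liouville integral. Section \ref{S4} constructs the vector field and realises prescribed routes. Section \ref{S5} contains the main theorem and its consequences.

\section{Preliminaries}\label{S2}

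\subsection{Notation}
On $\R^2$ we use the maximum norm $|\cdot|$ and the Euclidean scalar product. An \emph{axis vector} is one of $(\pm1,0)$, $(0,\pm1)$. For a function $k$ on $(0,\infty)$ we write $k*g(t)=\int_0^\infty k(r)g(t-r)\,dr$. A right-hand side $g$ given on $[0,\infty)$ is extended by zero to negative times. A solution $u$ is extended by $u(t)=u(0)$ for $t<0$.

\subsection{Generalised fractional operators of Caputo type}
The kernel is always assumed to satisfy the following condition.
\begin{quote}
\textbf{(H)} The function $\nu:(0,\infty)\to(0,\infty)$ is completely monotone, $\int_0^\infty\min\{1,r\}\nu(r)\,dr<\infty$ and $\int_0^\infty\nu(r)\,dr=\infty$.
\end{quote}
Put $\bar\nu(r)=\int_r^\infty\nu(s)\,ds$. With our convention for negative times, the operator of \cite{K15,HKT} reads
\[
\D u(t)=\int_0^\infty\big(u(t)-u(t-r)\big)\nu(r)\,dr .
\]
It acts on each component of a vector-valued function. The choice $\nu(r)=\beta r^{-1-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative of order $\beta\in(0,1)$. Tempered, multi-term and distributed order derivatives with orders in $(0,1)$ also satisfy (H). This is essentially the class of Kochubei \cite{Koch}.

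The function $\phi(\lambda)=\int_0^\infty(1-e^{-\lambda r})\nu(r)\,dr$ is an unbounded complete Bernstein function. Hence $1/\phi$ is a Stieltjes function \cite[Theorem 7.3]{SSV} vanishing at infinity. It is therefore the Laplace transform of a completely monotone, locally integrable function $\ell$. Laplace transforms give
\begin{equation}\label{sonine}
\int_0^t\ell(t-r)\bar\nu(r)\,dr=1,\qquad t>0 .
\end{equation}
In particular $\ell$ is not constant, so $\ell$ and $-\ell'$ are both positive and non-increasing. We set
\[
I^{(\nu)}_{0+}g=\ell*g,\qquad U(t)=\int_0^t\ell(r)\,dr .
\]
The operator $I^{(\nu)}_{0+}$ is the generalised Riemann--Liouville (RL) integral of \cite{HKT}, and $\ell$ is the potential density of the subordinator with L\'evy density $\nu$. In the Caputo case $\ell(r)=r^{\beta-1}/\Gamma(\beta)$.

\begin{definition}
A \emph{solution} of \eqref{ODE} is a continuous function $u$ with $u=u_0+I^{(\nu)}_{0+}F(u)$.
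\end{definition}

If $F$ is Lipschitz, the right-hand side is a contraction in the norm $\sup_{t\ge0}e^{-\lambda t}|u(t)|$ for large $\lambda$, because $1/\phi(\lambda)\to0$. So there is a unique global solution, and it depends continuously on $u_0$, uniformly on bounded time intervals. By truncation, the same holds for a locally Lipschitz $F$ as long as the solutions stay in a compact set.

\section{Estimates for the generalised RL integral}\label{S3}

All functions in this section are real-valued.

\begin{lemma}\label{L:mod}
Let $k\ge0$ be non-increasing and locally integrable, and let $g$ be bounded and measurable on $[0,\infty)$. Then for $0\le s\le t$
\[
|k*g(t)-k*g(s)|\le2\sup|g|\int_0^{t-s}k(r)\,dr .
\]
\end{lemma}

\begin{proof}
The difference equals $\int_s^tk(t-r)g(r)\,dr-\int_0^s[k(s-r)-k(t-r)]g(r)\,dr$. Both kernels are non-negative, and each has integral at most $\int_0^{t-s}k$.
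\end{proof}

The next lemma says that a nearly maximal force produces forward motion, whatever the history.

\begin{lemma}\label{L:sat}
For each $R>0$ there is $v=v(\nu,R)>0$ with the following property. Let $\eta\ge0$ satisfy $\kappa:=2\eta U(1)\le v$. Suppose that $|g|\le1+\eta$ and that $y=I^{(\nu)}_{0+}g$ satisfies $|y|\le R$ on $[0,\infty)$. If $g\ge1-\eta$ on $[s,t]\subset[0,\infty)$, then
\[
y(t)-y(s)\ge v(t-s)-\kappa .
\]
\end{lemma}

\begin{proof}
Since $\bar\nu(r)\to0$ as $r\to\infty$, we can fix $T$ with $2R\int_0^T\bar\nu\le T/2$. Define $v$ by
\[
2v=\min\{\ell(T+1),\ T|\ell'(T+1)|/2\}.
\]
Put $\tilde g=1+\eta-g\ge0$, and assume first that $t-s\le1$. Then
\[
y(t)-y(s)=(1+\eta)\big(U(t)-U(s)\big)+\int_0^s[\ell(s-r)-\ell(t-r)]\tilde g(r)\,dr-\int_s^t\ell(t-r)\tilde g(r)\,dr .
\]
The first two terms are non-negative, and the last integral is at most $\kappa$.

If $s\le T$, the first term is at least $\ell(T+1)(t-s)$. If $s>T$, we use \eqref{sonine} and Lemma \ref{L:mod} to get
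\[
\int_{s-T}^sg(r)\,dr=\bar\nu*y(s)-\bar\nu*y(s-T)\le T/2 .
\]
Thus $\int_{s-T}^s\tilde g\ge T/2$. For $r\in(s-T,s)$ we have $\ell(s-r)-\ell(t-r)\ge|\ell'(T+1)|(t-s)$, so the second term is at least $2v(t-s)$. In both cases $y(t)-y(s)\ge2v(t-s)-\kappa$.

A general interval splits into at most $t-s+1$ intervals of length at most one. Adding the estimates and using $\kappa\le v$ gives the result.
\end{proof}

The third estimate is the usual inequality at a touching point, as in the viscosity theory of Caputo equations \cite{GN}.

\begin{lemma}\label{L:touch}
Let $g:\R\to\R$ be measurable, locally bounded and zero near $-\infty$, and let $y=c+\ell*g$ with $c\in\R$. Suppose that $g$ is continuous at $t$, that $t_1<t$, and that $\varphi$ is a Lipschitz function with $y\ge\varphi$ on $[t_1,t]$ and $y(t)=\varphi(t)$. Then
\[
g(t)\le\int_0^{t-t_1}\big(\varphi(t)-\varphi(t-r)\big)\nu(r)\,dr+\int_{t-t_1}^\infty\big(y(t)-y(t-r)\big)\nu(r)\,dr .
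\]
\end{lemma}

\begin{proof}
Let $y_j,g_j$ be mollifications of $y,g$. By \eqref{sonine}, $g_j=\bar\nu*y_j'$, that is,
\begin{equation}\label{moll}
g_j(s)=\int_0^\infty\big(y_j(s)-y_j(s-r)\big)\nu(r)\,dr .
\end{equation}
Fix $\lambda>0$ and let $s_j$ minimise $y_j(s)-\varphi(s)+\lambda(t-s)$ over $[t_1,t]$. Then $s_j\to t$, and for $0<r<s_j-t_1$
\[
y_j(s_j)-y_j(s_j-r)\le\varphi(s_j)-\varphi(s_j-r)+\lambda r .
\]
Insert this in \eqref{moll} with $s=s_j$. Let $j\to\infty$, using dominated convergence, and then let $\lambda\to0$.
\end{proof}

As a first application we exclude chaos in dimension one. For the Caputo derivative this is known \cite{FLLX}.

\begin{proposition}\label{P:scalar}
If $F:\R\to\R$ is locally Lipschitz, every solution of $\D u=F(u)$ is monotone. In particular, bounded solutions converge.
\end{proposition}

\begin{proof}
If $F(u_0)=0$, then $u$ is constant. Suppose that $F(u_0)>0$; the other case is symmetric. For small $\tau>0$, the function $y(t)=u(t+\tau)-u(t)$ is zero for $t\le-\tau$ and positive on $(-\tau,0]$. If it had a first zero $t>0$, Lemma \ref{L:touch} with $\varphi=0$ and $t_1=0$ would give
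\[
0=F(u(t+\tau))-F(u(t))\le-\int_t^\infty y(t-r)\nu(r)\,dr<0 .
\]
So $u(t+\tau)>u(t)$ for all $t\ge0$ and all small $\tau>0$.
\end{proof}

\section{Planar non-linear equation: prescribed routes}\label{S4}

We work on a large scale and rescale in Section \ref{S5}. Fix an integer $N\ge3$ and put $Q=[-4N,8N]^2$ and $R=12N$.

\subsection{Choice of constants}\label{S:const}
The constants are chosen in the following order.
\begin{enumerate}
\item Take $v$ from Lemma \ref{L:sat} and put $\mu(t)=4U(t)$. Choose $t_0\in(0,1]$ with $\mu(t_0)\le1/2$. Set
\[
t_*=3+\frac7v,\qquad p(s)=\frac{t_0}2\,\nu(s+3t_*),\qquad C_0=\frac{13}{t_0}\int_0^2r\nu(r)\,dr+2\bar\nu(t_0/2).
\]
\item Choose $L\ge1$ with $R\bar\nu(L)\le p(1)/2$, and then an integer $M\ge1$ with $R\bar\nu(M)\le p(L)/2$.
\item Put $\theta=\min\{p(L)/6,\,1/2\}$, and choose $T^*\ge L+2$ with $R\bar\nu(T^*-1)\le\theta/4$.
\item Choose $0<\delta\le\min\{1/20,v/2\}$ with $2\delta\bar\nu(t_0/2)\le\theta/4$.
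\item Choose $0<\rho\le\delta/40$ so small that $C_0\rho\le\theta/8$ and that $\sigma:=3\rho/v$ satisfies $\sigma\le t_0/2$ and $\mu(\sigma)\le\delta/4$.
\item Choose $0<\eta\le\theta/8$ so small that $\kappa:=2\eta U(1)$ and $\zeta:=2\kappa/v$ satisfy $\kappa\le\min\{v,\rho/4\}$, $\zeta\le1/8$ and $\mu(\zeta)\le\rho/4$.
\end{enumerate}

\subsection{The network}
A \emph{track} is a closed oriented segment parallel to an axis, with unit direction $d$ and a chosen unit normal $n$. The points of $4\mathbb Z^2$ are called \emph{stations}, and $q+[-1,1]^2$ is the \emph{square} of the station $q$. The station at the origin owns the five tracks below, together with their images $-S_1,\dots,-S_5$ under $z\mapsto-z$.
\[
\begin{array}{l|l|l|l}
\text{track}&\text{start}&\text{end}&\text{normal }n\\ \hline
\text{road }S_1&(-3,-1)&(1,-1)&(0,1)\\
\text{side }S_2&(1,-1)&(1,1-\delta)&(-1,0)\\
\text{link }S_3&(1,1-\delta)&(1-\delta,1-\delta)&(0,-1)\\
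\text{stub }S_4&(1,1-\delta)&(1+\delta,1-\delta)&(0,-1)\\
\text{feeder }S_5&(1-\delta,-1/2)&(1-\delta,1)&(-1,0)
\end{array}
\]
The station $(4i,4j)$ owns the translates of these ten tracks if $i+j$ is even. If $i+j$ is odd, we first apply the reflection $(z_1,z_2)\mapsto(-z_2,-z_1)$ to the tracks and their normals. For example, the station $(0,-4)$ owns a road from $(1,-1)$ to $(1,-5)$, with normal $(-1,0)$. Inspection of the table gives the following facts.
\begin{itemize}
\item Each road and each side ends at a \emph{fork}, which is the common starting point of two tracks. If the incoming track has direction $d$ and normal $n$, the \emph{inner branch} has direction $n$ and the \emph{outer branch} has direction $-n$. Both branches have normal $-d$.
\item The link $S_3$ ends on the feeder $S_5$, and the feeder ends on the road $-S_1$. These points and their images are called \emph{junctions}. A junction is at distance at least $\delta$ from both ends of the receiving track.
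\item There are no other intersections, and disjoint tracks are at distance at least $\delta$.
\end{itemize}
Up to symmetry there are three ways of going from one fork to the next. We call them \emph{steps}.
\begin{enumerate}
\item[(a)] From the end of $S_1$ by the inner branch, along $S_2$.
\item[(b)] From the end of $S_2$ by the inner branch, along $S_3$, $S_5$ and the last part of $-S_1$.
\item[(c)] From the end of $S_1$ by the outer branch, along a road of the station $(0,-4)$.
\end{enumerate}
Steps (a) and (b) are \emph{inner steps}. They stay in the square of the station and go cyclically round its four forks. Step (c) is a \emph{transfer}. Transfers lead from $(4i,4j)$ to its two vertical neighbours if $i+j$ is even, and to its two horizontal neighbours if $i+j$ is odd. Hence the four corners of every cell of the lattice $4\mathbb Z^2$ form a directed cycle of transfers.

The next property, also read off from the table, will give the pull its sign.
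\begin{quote}
\textbf{(N)} Let two consecutive steps end at the forks $P$ and $P'$, along final tracks with vectors $(d,n)$ and $(d',n')$. Then $n'=-d$ and $n'\cdot(P-P')\in\{0,\delta\}$. The half-plane $\{z:n'\cdot(z-P')\ge0\}$ contains the square of the station of $P$. If the first step is a transfer, the half-plane also contains its road and the square of the station that it left.
\end{quote}

\subsection{The vector field}
Fix a smooth non-increasing function $G:\R\to[-1,1]$ with
\[
G=1\text{ on }(-\infty,-3],\qquad G=-\theta\text{ on }[-2,2],\qquad G=-1\text{ on }[3,\infty).
\]
Near a track of length $l$ starting at $P^-$ we write $z=P^-+\xi d+wn$. We ask that $f:\R^2\to[-1,1]^2$ satisfy the following conditions for every track.
\begin{quote}
\textbf{(F1)} $n\cdot f=G(w/\rho)$ for $0\le\xi\le l-5\rho$ and $|w|\le6\rho$.

\textbf{(F2)} $d\cdot f=1$ for $\rho\le\xi\le l-4\rho$ and $|w|\le4\rho$.

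\textbf{(F3)} If the track ends at a fork and $l-5\rho\le\xi\le l+4\rho$, then $n\cdot f\ge-\theta$ at $w=\frac32\rho$, and $n\cdot f\le-\theta$ at $w=-\frac32\rho$.
\end{quote}
These conditions are compatible. Overlaps occur only near forks and junctions. There, (F2) for the incoming track and (F1) for a receiving track both prescribe $d\cdot f=1$ on their overlap. The regions of (F1) for the incoming track and (F2) for a receiving track are disjoint. The two branches of a fork have the same normal, so (F1) is consistent for them. Finally, (F3) agrees with (F1) at $\xi=l-5\rho$ and follows from (F2) for the branches when $\xi\ge l-4\rho$.

So near each point some smooth field satisfies all the conditions. They are convex, and a partition of unity gives a smooth global $f$. We modify $f$ outside $[-8,4N+8]^2$, keeping its values in $[-1,1]^2$, so that
\begin{quote}
\textbf{(F4)} $e\cdot f=-1$ on the side of $Q$ with outer normal $e$.
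\end{quote}
We shall only visit stations in $[0,4N]^2$, so this modification does not affect the tracks that we use.

For the rest of the section, $F$ is any locally Lipschitz field with $|F-f|\le\eta$ on $Q$, and $u$ is a solution of \eqref{ODE}.

\subsection{Motion along the tracks}

\begin{lemma}\label{L:box}
A solution starting in the interior of $Q$ exists for all times and stays in the interior of $Q$.
\end{lemma}

\begin{proof}
Suppose that $u$ first meets $\partial Q$ at time $t$, on the side with outer normal $e$. Lemma \ref{L:touch}, applied to $y=-e\cdot u$ with $\varphi$ constant, gives $-e\cdot F(u(t))\le0$. This contradicts (F4).
\end{proof}

For such a solution, Lemmas \ref{L:mod} and \ref{L:sat} give
\begin{equation}\label{modulus}
|u(t)-u(s)|\le\mu(|t-s|),
\end{equation}
and, for every axis vector $e$ and $0\le s\le t$,
\begin{equation}\label{oneway}
e\cdot f(u)=1\text{ on }[s,t]\quad\Longrightarrow\quad e\cdot\big(u(t)-u(s)\big)\ge v(t-s)-\kappa .
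\end{equation}
We say that $u$ is \emph{on} a track when $\frac32\rho\le\xi\le l-\frac{11}2\rho$ and $|w|\le\frac72\rho$. The cross-section $\xi=l-\frac{11}2\rho$ is the \emph{gate} of the track.

\begin{lemma}\label{L:motion}
\begin{enumerate}
\item[(i)] A solution that is on a track reaches its gate within time $l/v$. Until then $\xi>\rho$ and $|w|\le\frac{15}4\rho$.
\item[(ii)] Suppose that in this way it reaches, at time $a$, the gate of a track that ends at a fork or junction $P$. Put $x=d\cdot(u-P)$ and $y=n\cdot(u-P)$. Then $|y|<\delta/2$ on $[a,a+\sigma]$. After time $a$, and for as long as $|y|\le\delta/2$, we have $-\frac{23}4\rho\le x\le\frac72\rho$, and also $|x|\le\frac72\rho$ from time $a+\sigma$ onwards.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Follow the solution until it reaches the gate, or $\xi=\rho$, or $|w|=4\rho$. Up to that time (F1) and (F2) apply. By \eqref{oneway} with $e=d$, the coordinate $\xi$ never drops by more than $\kappa\le\rho/4$, and the time is at most $l/v$. During an excursion of $w$ above $\frac72\rho$ we have $-n\cdot f=1$, so $w\le\frac72\rho+\kappa$ by \eqref{oneway}. The lower bound for $w$ is symmetric. So the solution stops at the gate.

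(ii) The first claim follows from $|y(a)|\le4\rho$ and $\mu(\sigma)\le\delta/4$. In the rectangle $|x|\le6\rho$, $|y|\le\delta/2$, condition (F1) for the receiving tracks gives $d\cdot f=1$ for $x\le-3\rho$ and $d\cdot f=-1$ for $x\ge3\rho$. By \eqref{oneway}, $x$ stays above $-\frac{11}2\rho-\kappa$ and reaches $-3\rho$ within time $\sigma$. After that $|x|\le3\rho+\kappa$, again by \eqref{oneway}.
\end{proof}

At a junction, Lemma \ref{L:motion} puts the solution on the receiving track at time $a+\sigma$. At a fork we call $a$ the \emph{arrival time}. The \emph{departure time} $b$ is the first time after $a$ at which $|y|=\delta/2$, and $b=\infty$ if there is none. The \emph{pause} is $T=b-a$. If $b<\infty$, then at time $b$ the solution is on one of the two branches. Unless that branch is a stub, the solution performs the corresponding step and arrives at the next fork.

We use the initial values
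\[
z_s=(1-\delta,\,1-s),\qquad \delta\le s\le1,
\]
which lie on the feeder $S_5$, or their images at another station. We write $u_s$ for the corresponding solutions. They all arrive at the end of $-S_1$, and we count this as the first step, beginning at time $b_0=0$.

We number the forks visited as $P_1,P_2,\dots$, with times $a_k,b_k$ and pauses $T_k$. Step $k$ occupies $[b_{k-1},a_k]$, and its final track has vectors $(d_k,n_k)$. Lemma \ref{L:motion} and the table give the following facts.
\begin{quote}
\textbf{(M1)} Each step lasts at most $t_*$. During steps and pauses, the solution is within $\delta$ of the segments traversed. During step $k\ge2$ we have $|n_k\cdot(u-P_k)|\le2\delta$.

\textbf{(M2)} The solution gets on the final track of a step at distance at least $3/2$ from the fork. By \eqref{modulus}, throughout $[a_k-t_0,a_k]$ it is therefore running along that track, before the gate and with $|w|<4\rho$.
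\end{quote}

\begin{lemma}\label{L:stable}
Suppose that $u_{s_0}$ visits $P_1,\dots,P_k$. For $s$ close to $s_0$, the solution $u_s$ visits the same forks. If $T_k(s_0)<\infty$, then it leaves $P_k$ by the same branch as $u_{s_0}$, and $|T_k(s)-T_k(s_0)|\le1/4$. If $T_k(s_0)=\infty$, then $T_k(s)\to\infty$ as $s\to s_0$.
\end{lemma}

\begin{proof}
Each arrival or departure time $t$ of $u_{s_0}$ is the first time, after the preceding one, at which a certain coordinate reaches a certain level. Since $\mu(\zeta)\le\rho/4$, during $[t,t+\zeta]$ the solution stays in the region where (F2) drives that coordinate forward. As $v\zeta>\kappa$, by \eqref{oneway} the level is strictly exceeded at time $t+\zeta$. Before time $t$ it has not been reached. Moreover, on $[t-\zeta,t+\zeta]$ the solution is within $\rho/4$ of $u_{s_0}(t)$.

Now $u_s\to u_{s_0}$ uniformly on bounded intervals. By induction over these times, $u_s$ crosses the same levels, each for the first time within $\zeta$ of $u_{s_0}$. This proves the first claims, since $2\zeta\le1/4$. If $T_k(s_0)=\infty$, then $|y|<\delta/2$ for $u_{s_0}$ on every compact subinterval of $[a_k-\zeta,\infty)$, and the last claim follows from the same convergence.
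\end{proof}

\subsection{The decision at a fork}
Let $u$ arrive at the fork $P_k$. Put $y=n_k\cdot(u-P_k)$. The \emph{pull} at this fork is the function
\[
m_k(t)=\int_{-\infty}^{a_k-t_0}y(r)\,\nu(t-r)\,dr,\qquad t\in W_k:=[a_k-t_0/2,\ a_k+t_0].
\]

\begin{lemma}\label{L:decide}
If $m_k\ge2\theta$ on $W_k$, the solution leaves $P_k$ by the inner branch. If $m_k\le\theta/2$ on $W_k$, it leaves by the outer branch. In both cases $T_k\le1$.
\end{lemma}

\begin{proof}
Write $a=a_k$, $n=n_k$ and $t_1=a-t_0$. Let $\varphi$ equal $-5\rho$ up to time $a-t_0/2$ and $\frac32\rho$ from time $a$ on, and be linear in between. Its Lipschitz constant is $13\rho/t_0$.

Assume that $m_k\ge2\theta$. We claim that $y>\varphi$ on $[t_1,a+\sigma]$. By (M2) this holds up to time $a-t_0/2$. Suppose that equality first occurs at a time $t\in(a-t_0/2,a+\sigma]$. Lemma \ref{L:touch} gives
\[
n\cdot F(u(t))\le\frac{13\rho}{t_0}\int_0^2r\nu(r)\,dr+\varphi(t)\bar\nu(t-t_1)-m_k(t)\le C_0\rho-2\theta .
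\]
On the other hand, $n\cdot f(u(t))\ge-\theta$. For $t\le a$ this follows from (F1), since $y(t)\le\frac32\rho$. For $t>a$ we have $y(t)=\frac32\rho$, and it follows from Lemma \ref{L:motion}(ii) together with (F1) or (F3). Hence $\theta\le C_0\rho+\eta\le\theta/4$, which is absurd.

So $y(a+\sigma)>\frac32\rho$, and by Lemma \ref{L:motion}(ii) the solution is then on the inner branch. By Lemma \ref{L:motion}(i) and \eqref{oneway}, it reaches $y=\delta/2$ within a further time $\delta/v$, keeping $y>\rho$. Thus it leaves by the inner branch, and $T_k\le\sigma+\delta/v\le1$.

If $m_k\le\theta/2$, we argue in the same way with $-y$ in place of $y$. At a first touching time, Lemma \ref{L:touch} gives $-n\cdot F(u(t))\le C_0\rho+\theta/2$, while (F1) and (F3) give $-n\cdot f(u(t))\ge\theta$. This is again impossible.
\end{proof}

\begin{definition}
A \emph{route} is an infinite sequence of forks $P_1,P_2,\dots$ of stations in $[0,4N]^2$ such that $P_1$ is the end of a road, consecutive forks are joined by steps, and every transfer is immediately preceded by at least $M$ inner steps. We put $L_k=L$ if step $k$ is a transfer, and $L_k=1$ otherwise.
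\end{definition}

The inner steps before a transfer, and the long pause after it, make the distant past too weak to change the sign of the pull.

\begin{lemma}\label{L:pull}
Suppose that $u_s$ follows a route up to its arrival at $P_{k+1}$, where $k\ge1$, and that $T_j\ge L_j$ for all $j\le k$.
\begin{enumerate}
\item[(i)] If $T_k\le L_k+1$, then $m_{k+1}\ge2\theta$ on $W_{k+1}$.
\item[(ii)] If $T_k\ge T^*-1$, then $m_{k+1}\le\theta/2$ on $W_{k+1}$.
\end{enumerate}
At the first fork, $m_1\ge2\theta$ for $s=1$ and $m_1\le\theta/2$ for $s=\delta$.
\end{lemma}

\begin{proof}
Let $y=n_{k+1}\cdot(u_s-P_{k+1})$ and $t\in W_{k+1}$. We always have $|y|\le R$. By (N), Lemma \ref{L:motion}(ii) and (M1), we have $|y|\le2\delta$ on $[a_k,a_{k+1}]$. In the integral defining $m_{k+1}(t)$ we have $t-r\ge t_0/2$, and $t\ge b_k$ by (M2).

(ii) Splitting the integral at $r=a_k$ gives
\[
m_{k+1}(t)\le2\delta\bar\nu(t_0/2)+R\bar\nu(T_k)\le\theta/2 .
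\]

(i) By (M2), at some time $r_0$ of step $k$ we have $-d_k\cdot(u_s-P_k)=1$. Then $y(r_0)\ge1$ by (N), and $y\ge1/2$ on $I=[r_0-t_0,r_0]$ by \eqref{modulus}. For $r\in I$,
\[
t-r\le2t_0+2t_*+T_k\le L_k+3t_* .
\]
Suppose that $y\ge-2\delta$ on $[b_k-\Lambda,\,a_{k+1}]$ for some $\Lambda>0$. Then
\[
y\ge\tfrac12\mathbf 1_I-2\delta-R\,\mathbf 1_{(-\infty,\,b_k-\Lambda)}\qquad\text{on }(-\infty,a_{k+1}],
\]
and since $\nu$ is non-increasing,
\begin{equation}\label{lower}
m_{k+1}(t)\ge p(L_k)-\theta/4-R\bar\nu(\Lambda).
\end{equation}

If step $k$ is not a transfer, consider the last transfer before it. That transfer ended at the present station with a pause of length at least $L$. From the start of that pause until time $b_k$, the solution has stayed within $\delta$ of the square of this station. If there was no transfer, it has been there at all times before $b_k$. By (N) we may take $\Lambda=L$, and \eqref{lower} gives $m_{k+1}\ge p(1)/2-\theta/4$.

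If step $k$ is a transfer, the solution made at least $M$ pauses of length at least one at the previous station. During that visit, the transfer and the pause at $P_k$, it stayed within $\delta$ of the half-plane in (N). So we may take $\Lambda=M$, and \eqref{lower} gives $m_{k+1}\ge p(L)/2-\theta/4$.

As $p(1)\ge p(L)\ge6\theta$, we obtain $m_{k+1}\ge2\theta$ in both cases.

It remains to treat the first fork. Let now $y=n_1\cdot(u_s-P_1)$, so that $y=s$ at negative times. For $s=\delta$ we have $|y|\le2\delta$ up to time $a_1$, so $m_1\le\theta/4$. For $s=1$ we have $y\ge-2\delta$ up to time $a_1$, so
\[
m_1\ge\bar\nu(t_*+1)-\theta/4\ge\nu(t_*+2)-\theta/4\ge p(1)-\theta/4\ge2\theta .\qedhere
\]
\end{proof}

\subsection{Realisation of routes}

\begin{theorem}\label{T:route}
For every route there is $s\in[\delta,1]$ such that the solution $u_s$, started on the feeder leading to $P_1$, follows the route for all times, with $L_k\le T_k\le T^*$ for every $k$.
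\end{theorem}

\begin{proof}
We construct compact intervals $J_1\supset J_2\supset\cdots$ with two properties.
\begin{enumerate}
\item[(A)] For $s\in J_k$, the solution $u_s$ follows the route up to its arrival at $P_k$, and $L_j\le T_j(s)\le T^*$ for $j<k$.
\item[(B)] The solutions at the two endpoints of $J_k$ leave $P_k$ by opposite branches, with $T_k\le1$.
\end{enumerate}
By Lemmas \ref{L:decide} and \ref{L:pull} we may take $J_1=[\delta,1]$.

Suppose that $J_k$ is given. Let $O$ be the set of $s\in J_k$ for which $u_s$ leaves $P_k$ by the branch prescribed by the route, and let $O'$ be the set for which it leaves by the other branch. By Lemma \ref{L:stable}, these disjoint sets are open in $J_k$. By (B), each contains an endpoint. Let $s_0$ be the endpoint in $O$. Reversing the parameter if necessary, we assume that it is the left one.

The component of $O$ containing $s_0$ has the form $[s_0,s_*)$, and $s_*\notin O\cup O'$. Hence $T_k(s_*)=\infty$, and $T_k(s)\to\infty$ as $s\uparrow s_*$. Define
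\[
s''=\inf\{s\in[s_0,s_*):T_k(s)\ge T^*-\tfrac12\},\qquad
s'=\sup\{s\in[s_0,s'']:T_k(s)\le L_k+\tfrac12\}.
\]
Both sets are non-empty, the second because $T_k(s_0)\le1$. By Lemma \ref{L:stable}, near each point of $[s_0,s_*)$ the function $T_k$ differs from its value at that point by at most $1/4$. Since $T^*\ge L+2$, it follows that $s'<s''$, that
\[
T_k(s')\le L_k+1,\qquad T_k(s'')\ge T^*-1,
\]
and that $L_k\le T_k\le T^*$ on $J_{k+1}:=[s',s'']$.

All solutions with parameter in $J_{k+1}$ take the prescribed branch and so arrive at $P_{k+1}$. This is (A). By Lemmas \ref{L:pull} and \ref{L:decide}, $u_{s'}$ leaves $P_{k+1}$ by the inner branch and $u_{s''}$ leaves by the outer branch, both with $T_{k+1}\le1$. This is (B).

Any $s\in\bigcap_kJ_k$ has the required property. The route occupies the whole time axis because every pause is at least one.
\end{proof}

\section{Tracing of curves and chaos}\label{S5}

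\subsection{The main theorem}

\begin{theorem}\label{T:main}
Let $\nu$ satisfy (H), let $\varepsilon>0$, and put $K=[-1,2]^2$. There are a polynomial vector field $F_0:\R^2\to\R^2$ and constants $\eta_0>0$ and $C\ge1$ such that the following holds for every locally Lipschitz field $F$ with $\sup_K|F-F_0|\le\eta_0$.
\begin{enumerate}
\item[(i)] Solutions of \eqref{ODE} that start in the interior of $K$ are global and stay in $K$.
\item[(ii)] For every continuous curve $\gamma:[0,\infty)\to[0,1]^2$ there are $u_0$ in the interior of $K$ and an increasing homeomorphism $h$ of $[0,\infty)$ such that the solution of \eqref{ODE} satisfies
\[
|u(t)-\gamma(h(t))|<\varepsilon\qquad\text{for all }t\ge0 .
\]
\item[(iii)] If $\gamma$ is $1$-Lipschitz, then $h$ can be chosen piecewise linear with $C^{-1}\le h'\le C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $N\ge3$ with $9/(4N)<\varepsilon$, and take $f$ and $\eta$ from Section \ref{S4}. A function $u$ solves \eqref{ODE} for $F$ if and only if $4Nu$ solves it for the field $4NF(\cdot/4N)$, and this dilation takes $K$ to $Q$. By the Weierstrass theorem there is a polynomial field within $\eta/2$ of $f$ on $Q$. So it suffices to show that, for every field within $\eta$ of $f$ on $Q$, the dilated curve $\Gamma=4N\gamma$ can be traced within distance $9$. Part (i) is Lemma \ref{L:box}.

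Choose $0=r_0<r_1<\cdots\to\infty$ such that $\Gamma([r_j,r_{j+1}])$ has diameter at most one. If $\gamma$ is $1$-Lipschitz, take $r_j=j/(4N)$. Let $q_j\in[0,4N]^2$ be a station with $|q_j-\Gamma(r_j)|\le2$. Then $|q_{j+1}-q_j|\le5$, so $q_j$ and $q_{j+1}$ are corners of one lattice cell in $[0,4N]^2$. Going round that cell joins $q_j$ to $q_{j+1}$ by between one and four transfers; we use four if $q_j=q_{j+1}$.

Before each transfer we insert between $M$ and $M+3$ inner steps, so as to reach the fork from which that transfer starts. This defines a route beginning at the station $q_0$. Let $u$ be the solution given by Theorem \ref{T:route}. Put $\tau_0=0$, and for $j\ge1$ let $\tau_j$ be the arrival time that ends the transfers from $q_{j-1}$ to $q_j$. Then
\[
1\le\tau_{j+1}-\tau_j\le4(M+5)(t_*+T^*).
\]
During $[\tau_j,\tau_{j+1}]$ the solution stays within distance $2$ of the chosen cell, so $|u-q_j|\le6$. Let $h$ map $[\tau_j,\tau_{j+1}]$ linearly onto $[r_j,r_{j+1}]$. Then $|u(t)-\Gamma(h(t))|\le6+2+1$. This proves (ii), and (iii) follows from the bounds on $\tau_{j+1}-\tau_j$.
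\end{proof}

\begin{remark}
The estimates of Section \ref{S3} are applied to one coordinate at a time. The theorem therefore also holds when the two components have different kernels, for example two different Caputo orders. In Section \ref{S:const} one takes the smaller of the two values of $v$ and of $p$, and the larger of the two values of $\bar\nu$, $U$ and $C_0$.
\end{remark}

\begin{remark}
The theorem also holds for the operator $b\,\frac{d}{dt}+\D$ with $b>0$. In this case $\ell$ has Laplace transform $1/(b\lambda+\phi(\lambda))$. In the proof of Lemma \ref{L:sat} one chooses $T$ with $2bR+2R\int_0^T\bar\nu\le T/2$. Lemma \ref{L:touch} gains the term $b\operatorname{Lip}(\varphi)$, so $C_0$ increases by $13b/t_0$. Nothing else changes. Thus adding any positive multiple of a Caputo derivative to $d/dt$ already allows chaos in the plane.
\end{remark}

\subsection{Entropy and the Poincar\'e--Bendixson property}
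Equation \eqref{ODE} generates no flow on $\R^2$, so we express both notions directly in terms of solutions.

\begin{definition}
For a compact set $K$, let $\mathcal N(T,r)$ be the supremum of the cardinalities of families of solutions that stay in $K$ and are pairwise more than $r$ apart in the supremum norm on $[0,T]$. The equation has \emph{positive entropy} if $\limsup_{T\to\infty}T^{-1}\log\mathcal N(T,r)>0$ for some $K$ and some $r>0$.

A \emph{limit trajectory} of a bounded solution $u$ is a locally uniform limit of translates $u(t_j+\cdot)$ with $t_j\to\infty$.
\end{definition}

Limit trajectories exist by Lemma \ref{L:mod} and the Arzel\`a--Ascoli theorem. For a planar ordinary differential equation, the Poincar\'e--Bendixson theorem implies that every bounded solution has a constant or periodic limit trajectory.

\begin{corollary}\label{C:chaos}
Let $F$ be as in Theorem \ref{T:main}, with $\varepsilon\le1/32$.
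\begin{enumerate}
\item[(i)] Equation \eqref{ODE} has positive entropy.
\item[(ii)] It has a bounded solution with no constant or periodic limit trajectory.
\item[(iii)] Every non-empty compact connected subset of $[0,1]^2$ is within Hausdorff distance $2\varepsilon$ of the set of limit points of some solution.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\omega\in\{0,1\}^{\mathbb N}$ let $\gamma_\omega$ move at unit speed from $(\frac12,\frac12)$ to $(\omega_1,\frac12)$ and back, then to $(\omega_2,\frac12)$ and back, and so on. Each excursion takes unit time. Let $u_\omega$ and $h_\omega$ be given by Theorem \ref{T:main}(iii).

Consider the strips
\[
A_0=\{z_1\le\tfrac18\},\qquad A_*=\{|z_1-\tfrac12|\le\tfrac18\},\qquad A_1=\{z_1\ge\tfrac78\}.
\]
The \emph{record} of a curve is the list of the indices of the strips that it visits, with consecutive repetitions deleted. Suppose that a continuous curve is at distance less than $1/8$ from $\gamma_\omega\circ h_\omega$. It lies in $A_0$, $A_*$ or $A_1$ when the first coordinate of $\gamma_\omega\circ h_\omega$ is $0$, $\frac12$ or $1$, respectively. It can lie in these strips only when that coordinate is in $[0,\frac14)$, $(\frac14,\frac34)$ or $(\frac34,1]$, respectively. Its record is therefore $*\,\omega_1*\omega_2*\cdots$, and at least $k$ excursions are completed in any time interval of length $C(k+1)$.

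(i) Suppose that $|u_\omega-u_{\omega'}|\le1/16$ on $[0,Ck]$. On this interval $u_\omega$ is at distance less than $1/8$ from both $\gamma_\omega\circ h_\omega$ and $\gamma_{\omega'}\circ h_{\omega'}$. Both curves complete their first $k$ excursions by time $Ck$, so $\omega$ and $\omega'$ agree in their first $k$ letters. Hence $\mathcal N(Ck,1/16)\ge2^k$.

(ii) Let $\omega$ be the Thue--Morse sequence, which contains no block repeated three times in a row \cite[Chapter 2]{Loth}. Let $z$ be a limit trajectory of $u_\omega$. On each bounded interval, $z$ is within $1/16$ of a translate of $u_\omega$. So its record on $[0,\infty)$ is infinite, and every finite part of the record occurs in $*\,\omega_1*\omega_2*\cdots$. If $z$ were constant or periodic, its record would be finite or eventually periodic. Both are impossible.

(iii) Choose a closed polygonal curve in $[0,1]^2$ within Hausdorff distance $\varepsilon$ of the given set, and let $\gamma$ run round it periodically.
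\end{proof}

Let $\mathcal X$ be the set of Lipschitz vector fields on the closed unit disc with $z\cdot F(z)<0$ on the boundary, equipped with the uniform metric.

\begin{corollary}\label{C:dense}
For every $\nu$ satisfying (H), there is an open and dense subset of $\mathcal X$ on which \eqref{ODE} has positive entropy and has a bounded solution with no constant or periodic limit trajectory.
\end{corollary}

\begin{proof}
Let $F\in\mathcal X$. By Brouwer's theorem it has a zero $z_0$ inside the disc. Take $F_0,\eta_0,K$ from Theorem \ref{T:main} with $\varepsilon=1/32$, and a smooth compactly supported $\chi:\R^2\to[0,1]$ equal to one on $K$. For small $\lambda>0$ put $\chi_\lambda(z)=\chi((z-z_0)/\lambda)$ and
\[
F_\lambda(z)=\big(1-\chi_\lambda(z)\big)F(z)+\chi_\lambda(z)\,\lambda F_0\big((z-z_0)/\lambda\big).
\]
Then $F_\lambda\in\mathcal X$ and $\sup|F_\lambda-F|=O(\lambda)$. After the change of unknown $u\mapsto(u-z_0)/\lambda$, every field within $\lambda\eta_0$ of $F_\lambda$ satisfies the hypothesis of Theorem \ref{T:main} on $K$. Now apply Corollary \ref{C:chaos}.
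\end{proof}

\subsection{Evolution equation on the circle}
We call $V$ a solution of \eqref{PDE} if $V$, $\partial_xV$ and $\partial_x^2V$ are continuous and
\[
V=V(0,\cdot)+I^{(\nu)}_{0+}\big[\partial_x^2V+H(x,V,\partial_xV)\big].
\]
Entropy and limit trajectories are defined as above, for solutions with values in a compact subset of $C(\R/2\pi\mathbb Z)$.

\begin{corollary}\label{C:PDE}
For every $\nu$ satisfying (H), there is a function $H(x,V,W)$, polynomial in $\cos x$, $\sin x$, $V$ and $W$, such that \eqref{PDE} has positive entropy and has a bounded solution with no stationary or time-periodic limit trajectory.
\end{corollary}

\begin{proof}
We use the embedding of \cite{SF}. Let $F_0$ be the polynomial field of Theorem \ref{T:main} with $\varepsilon=1/32$, and put
\[
H(x,V,W)=V+(\cos x,\sin x)\cdot F_0\big(V\cos x-W\sin x,\ V\sin x+W\cos x\big).
\]
Let $V(t,x)=u_1(t)\cos x+u_2(t)\sin x$. Then $\partial_x^2V=-V$, and for $W=\partial_xV$ the argument of $F_0$ equals $u(t)$. So $V$ solves \eqref{PDE} whenever $u$ solves \eqref{ODE} with $F=F_0$. The map $u\mapsto V$ is linear, and $\sup_x|V|$ is the Euclidean norm of $u$. The claim now follows from Corollary \ref{C:chaos}.
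\end{proof}

\end{document}
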